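\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{known}{Theorem T}

\title{A short proof that $\mathbb F_pG$ determines $G/D_{p+1}(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tuzzolo recently solved the modular isomorphism problem for finite
$p$-groups $G$, $p$ odd, such that $D_{p+1}(G)=1$ and either $D_p(G)=1$ or
$G/D_p(G)$ has class at most $p-2$. We give a short, self-contained proof
of his theorem, including its statements on truncated group algebras and on
automorphisms. The proof uses no Lie algebras, no central extensions and no
Jennings theory. It also removes the restrictions on the class and on the
prime: for every finite $p$-group $G$, the algebra $\mathbb F_pG/I^{p+1}$
determines the group $G/D_{p+1}(G)$.
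\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $K=\mathbb F_p$. For a group $X$, let $I_X$ be the
augmentation ideal of $KX$ and let $D_k(X)=X\cap(1+I_X^k)$. We identify
$X/D_k(X)$ with the image of $X$ in $KX/I_X^k$. For a nontrivial finite
$p$-group $G$, let $\nu(G)$ be the largest $k$ with $D_k(G)\ne1$.

\subsection*{Known results}
The modular isomorphism problem asks whether the algebra $KG$ determines
the finite $p$-group $G$; see the survey \cite{Mar}. The answer is negative
for $p=2$ \cite{GMR}. On the positive side, Passi and Sehgal \cite{PS}
proved that $KG$ determines $G/D_3(G)$, and Hertweck \cite{Her} proved that
it determines $G/D_4(G)$ when $p$ is odd. R\"ohl \cite{Roh} solved the
problem for $G=F/R$ with $F$ free and $D_{m+1}(F)\le R\le D_m(F)$. The
main theorem of Tuzzolo's recent paper \cite{T1} is the following.

\begin{known}[Tuzzolo]
Let $p$ be odd and let $G$ be a finite $p$-group with $D_{p+1}(G)=1$. If
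$D_p(G)\neq1$, assume that $G/D_p(G)$ has class at most $p-2$. Put
$\nu=\nu(G)$.
\begin{enumerate}
\item[(i)] If $H$ is a finite $p$-group with
$KH/I_H^{\nu+1}\cong KG/I_G^{\nu+1}$, then $H/D_{\nu+1}(H)\cong G$. In
particular, $KH\cong KG$ implies $H\cong G$.
\item[(ii)] Every automorphism of $KG$ is the product of an automorphism of
$G$ and an automorphism inducing the identity on $I_G/I_G^2$.
\end{enumerate}
\end{known}

To my knowledge the proof in \cite{T1} is the only one so far. It is an
induction along the Jennings series of $G$, based on a descent theorem for
universal central Frattini extensions and their small group rings. It uses
the theorems of Jennings and Quillen, the Hall--Petrescu formula, the
Lazard correspondence and the restricted Poincar\'e--Birkhoff--Witt
theorem, and it needs a separate argument for the layer $D_p(G)$.

\subsection*{What is new}
We give a much shorter proof that uses none of these tools and yields a
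stronger statement.

\begin{theorem}\label{main}
Let $p$ be any prime, let $1\le n\le p$, and let $G,H$ be finite
$p$-groups. For every algebra isomorphism
$\theta\colon KG/I_G^{n+1}\to KH/I_H^{n+1}$ there is a group isomorphism
\[
\varphi\colon G/D_{n+1}(G)\to H/D_{n+1}(H)
\]
such that $\varphi(g)\equiv\theta(g)\pmod{I_H^2}$ for all $g$.
\end{theorem}

\begin{corollary}\label{cor}
Conclusions \textup{(i)} and \textup{(ii)} of Theorem~T hold for every
prime $p$ and every finite $p$-group $G$ with $D_{p+1}(G)=1$.
\end{corollary}

Removing the hypothesis on the class solves \cite[Problem~7.1]{T1}. The
cases $n=2$ and $n=3$ of Theorem~\ref{main} give the results of
Passi--Sehgal and Hertweck quoted above. Section~\ref{deep}, which is not
needed for Theorem~\ref{main}, shows that the same argument extends
R\"ohl's theorem from one layer of relations to $p-1$ layers.

Beyond elementary algebra, we use three textbook facts. The first is
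Burnside's basis theorem. The second is that $I_G$ is the radical of $KG$
for a finite $p$-group $G$. The third is that, for any group $X$, the map
$x\mapsto x-1$ induces an isomorphism
\begin{equation}\label{frat}
X/X^p[X,X]\cong I_X/I_X^2 .
\end{equation}

\subsection*{The idea, and credit}
We lift $\theta$ to an automorphism $\Gamma$ of the truncated group algebra
of a free group. It carries the ideal of relations of $G$ to that of $H$.
Next we normalize $\Gamma$ by a change of group generators, chosen without
reference to the relations (Lemmas~\ref{normal} and~\ref{vanish}). The key
point is that after this normalization the two ideals of relations are
\emph{equal} (Lemma~\ref{rigid}).

The lift is due to R\"ohl \cite{Roh}. The idea of applying an equivariant
projection to $\log\Gamma$ is taken from Tuzzolo \cite{T1,T2}. In place of
his projection we use the linear extension of $g\mapsto\log g$, a
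truncation of the classical first Eulerian idempotent
\cite[Chapter~3]{Reu}. The normalization is modelled on the successive
approximation of Campos, Petersen, Robert-Nicoud and Wierstra
\cite[\S1]{CPRW}, who proved that a nilpotent Lie algebra in characteristic
zero is determined by its enveloping algebra. Lemma~\ref{pi}(c) is a
fragment of the Lazard correspondence \cite{Laz}; we prove it directly by
adapting the Suzuki--Yoshida method for raising the order of a product
formula \cite{Suz,Yos}. No result of these works is assumed.

\section{The logarithm as a linear map}

Fix $n\ge1$ and a free group $F$ on $x_1,\dots,x_d$. Put
\[
T=KF/I_F^{n+1},
\]
and let $I$ and $P$ be the images of $I_F$ and $F$ in $T$. The ideal $I^k$
is spanned by the products of at least $k$ factors of the form $x_i-1$. In
particular $T$ is finite, and $P=\langle x_1,\dots,x_d\rangle$ is a finite
subgroup of $1+I$.

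A \emph{group ideal} is a two-sided ideal $J$ of $T$ spanned by elements
$g-h$ with $g,h\in P$. Since $g-h=(gh^{-1}-1)h$, such an ideal is generated
by the elements $r-1$ with $r\in P\cap(1+J)$.

Throughout, $\log$ denotes the polynomial
\[
\log u=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j}(u-1)^j .
\]
We apply it both to elements of $T$ and to operators on $T$. If $u-1$ is
nilpotent, then
\begin{equation}\label{unit}
\log u=(u-1)\cdot(\text{a unit of }K[u]).
\end{equation}

\begin{lemma}\label{pi}
There is a linear map $\pi\colon T\to T$ with $\pi(g)=\log g$ for all
$g\in P$. It commutes with conjugation by $P$ and has the following
properties.
\begin{enumerate}
\item[(a)] $\pi(I^k)\subseteq I^k$ for all $k\ge1$.
\item[(b)] If $J$ is a group ideal, then $(1-\pi)J\subseteq IJ+JI$. In
particular $\pi(J)\subseteq J$.
\item[(c)] Every element of $\pi(T)$ is congruent modulo $I^p$ to $\log g$
for some $g\in P$.
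\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge0$ let $\psi_j\colon KF\to KF$ be the linear extension of
$g\mapsto g^j$. The map $\psi_0$ kills $I_F$. For $j\ge1$, the map $\psi_j$
is the algebra homomorphism $KF\to (KF)^{\otimes j}$,
$g\mapsto g\otimes\dots\otimes g$, followed by multiplication. This
homomorphism sends $I_F^k$ into the $k$th power of the augmentation ideal
of $(KF)^{\otimes j}$, which is
\[
\sum_{k_1+\dots+k_j=k}I_F^{k_1}\otimes\dots\otimes I_F^{k_j}.
\]
Hence $\psi_j(I_F^k)\subseteq I_F^k$. The linear extension of
$g\mapsto\log g$ is a linear combination of $\psi_0,\dots,\psi_{p-1}$, so
it descends to $T$ and satisfies (a). It commutes with conjugation because
$\log(ghg^{-1})=g(\log h)g^{-1}$.

(b) Let $g,h\in P$ with $g-h\in J$. Then $(1-\pi)(g-h)$ is a linear
combination of the elements
\[
(g-1)^j-(h-1)^j=\sum_{a+b=j-1}(g-1)^a(g-h)(h-1)^b,\qquad j\ge2,
\]
and these lie in $IJ+JI$.

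(c) Passing to $T/I^p$, we may assume $I^p=0$. Put
$\exp u=\sum_{j<p}u^j/j!$. The usual identities for $\exp$ and $\log$,
truncated below degree $p$, have denominators prime to $p$. So $\exp$ and
$\log$ are inverse bijections between $I$ and $1+I$, and
$\exp(u+v)=\exp u\exp v$ for commuting $u,v\in I[t]$, where $t$ is a
central indeterminate.

The set $\log P$ spans $\pi(T)$ over $\mathbb F_p$, so it suffices to show
that it is closed under addition. Let $u,v\in\log P$ and $w=u+v$. Let
$\mathcal C$ be the set of polynomials $f=1+\sum_{j=1}^{p-1}a_jt^j$ with
$a_j\in I^j$ such that $f(s)\in P$ for all $s\in K$. It is closed under
products and under substitutions $t\mapsto at$ with $a\in K$. It contains
$\exp(tu)\exp(tv)$, which is congruent to $\exp(tw)$ modulo $t^2$.

Suppose that $f\in\mathcal C$ and $f\equiv\exp(tw)+t^kz\pmod{t^{k+1}}$,
where $2\le k<p$ and $z\in T$. Choose $a\in K$ with $a^k\ne a$. Then choose
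integers $\lambda,\mu\ge0$ with $a\lambda+\mu=1$ and $a^k\lambda+\mu=0$ in
$K$. The polynomial $f(at)^\lambda f(t)^\mu\in\mathcal C$ is congruent
modulo $t^{k+1}$ to
\[
\exp\bigl((a\lambda+\mu)tw\bigr)+(a^k\lambda+\mu)t^kz=\exp(tw).
\]
By induction, some element of $\mathcal C$ is congruent to $\exp(tw)$
modulo $t^p$, and hence equal to it. Setting $t=1$ gives $\exp w\in P$.
\end{proof}

\section{Unipotent automorphisms}

Since $F$ is free, any assignment $x_i\mapsto u_i\in1+I$ extends uniquely
to an algebra endomorphism $\Gamma$ of $T$. Suppose that
$u_i\equiv x_i\pmod{I^k}$ for all $i$, where $k\ge2$. Then
$(\Gamma-1)T\subseteq I^k$, and the identity
$\Gamma(ab)-ab=(\Gamma a-a)\Gamma b+a(\Gamma b-b)$ gives
\begin{equation}\label{raise}
(\Gamma-1)I^j\subseteq I^{j+k-1}\qquad(j\ge1).
\end{equation}
Thus $\Gamma-1$ is nilpotent and $\Gamma$ is an automorphism. We call such
automorphisms \emph{unipotent}. They are the automorphisms that act
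trivially on $T/I^2$, so they form a group.

For a unipotent $\Gamma$ we write $N=\Gamma-1$ and $\delta=\log\Gamma$.
Both operators kill $1$ and map $T$ into $I^2$. Define
\[
c_\Gamma\colon P\to I^2,\qquad c_\Gamma(g)=\pi\bigl(\delta(g)\,g^{-1}\bigr).
\]

\begin{lemma}[rigidity]\label{rigid}
Let $\Gamma$ be unipotent, and suppose that $J$ and $J'=\Gamma J$ are both
group ideals. If $c_\Gamma$ vanishes on $P\cap(1+J)$, then $J'=J$.
\end{lemma}

\begin{proof}
We show that $J+I^k=J'+I^k$ by induction on $k$. The case $k=1$ is trivial,
and the case $k=n+1$ is the lemma. Assume the equality for $k$, and put
\[
B=J+I^k=J'+I^k,\qquad C=IB+BI .
\]
The ideals $B$ and $C$ are $\Gamma$-invariant, and
$I^{k+1}\subseteq C\subseteq J'+I^{k+1}$.

Let $r\in P\cap(1+J)$ and put $b=\delta(r)r^{-1}$, so that $\pi(b)=0$.
Since $\delta(r)=\delta(r-1)\in B$, we have $b\in B$. By
Lemma~\ref{pi}(a),(b),
\[
b=(1-\pi)b\in(1-\pi)(J+I^k)\subseteq C+I^k .
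\]
Hence $\delta(r)\in C+I^k$, and so $N\delta(r)\in C+I^{k+1}=C$. By
\eqref{unit} we have $N-\delta\in K[\Gamma]N^2=K[\Gamma]N\delta$. Therefore
\[
\Gamma(r)-r=N(r)\equiv\delta(r)=br\pmod C .
\]
Also $\Gamma(r)\equiv1\pmod{J'}$. Multiplying on the right by $r^{-1}$, we
obtain
\[
r^{-1}-1-b\in J'+I^{k+1}.
\]
This ideal is $\pi$-invariant by Lemma~\ref{pi}(a),(b), so it contains
$\pi(r^{-1}-1-b)=\log(r^{-1})$. By \eqref{unit} it contains $r^{-1}-1$, and
hence $r-1$. These elements generate $J$, so
\[
J+I^{k+1}\subseteq J'+I^{k+1}=\Gamma(J+I^{k+1}).
\]
Equality follows by comparing dimensions.
\end{proof}

The next two lemmas show that the hypothesis on $c_\Gamma$ can be arranged.

\begin{lemma}[normalization]\label{normal}
For every unipotent $\Gamma$ there is a unipotent $\Lambda$ such that
$\Lambda P=P$ and $c_{\Lambda\Gamma}(x_i)\in I^p$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that $c_\Gamma(x_i)\in I^k$ for all $i$, where $2\le k<p$. By
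induction, it suffices to find a unipotent $\Lambda$ with $\Lambda P=P$ and
$c_{\Lambda\Gamma}(x_i)\in I^{k+1}$ for all $i$.

By Lemma~\ref{pi}(c) there are $y_i\in P$ with
$\log y_i\equiv-c_\Gamma(x_i)\pmod{I^p}$. By \eqref{unit},
$y_i-1\in I^k$. Define $\Lambda$ by $\Lambda(x_i)=y_ix_i$. It is unipotent
and maps the finite group $P$ into, hence onto, itself.

Write $\Lambda\Gamma-1=N+M$, where $M=(\Lambda-1)\Gamma$. By \eqref{raise},
$NI^j\subseteq I^{j+1}$ and $MI^j\subseteq I^{j+k-1}$. So any product of
two or more factors $N,M$ that involves $M$ maps $T=K\oplus I$ into
$I^{k+1}$. Since also $(\Lambda-1)I^2\subseteq I^{k+1}$, we get
\[
\bigl(\log(\Lambda\Gamma)\bigr)(x_i)\equiv\delta(x_i)+M(x_i)
\equiv\delta(x_i)+(y_i-1)x_i\pmod{I^{k+1}}.
\]
Multiplying on the right by $x_i^{-1}$ and applying $\pi$ gives
\[
c_{\Lambda\Gamma}(x_i)\equiv c_\Gamma(x_i)+\log y_i\equiv0
\pmod{I^{k+1}}.\qedhere
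\]
\end{proof}

The following lemma is the only place where the bound on $n$ is used.

\begin{lemma}\label{vanish}
Let $n\le p$. If $\Gamma$ is unipotent and $c_\Gamma(x_i)\in I^p$ for all
$i$, then $c_\Gamma$ vanishes on $P\cap(1+I^2)$.
\end{lemma}

\begin{proof}
We first check that $\delta$ is a derivation. The polynomial
\[
\Gamma_t=\sum_{j=0}^{p-1}\binom tjN^j=1+t\delta+t^2(\cdots)
\]
takes the value $\Gamma^s$ at $t=s$, for $s=0,\dots,p-1$. So for $a,b\in I$
the polynomial $\Gamma_t(ab)-\Gamma_t(a)\Gamma_t(b)$ vanishes on $K$. Its
degree is less than $p$, because $N^i(a)N^j(b)\in I^{i+j+2}=0$ when
$i+j\ge p$. Hence it is zero, and its linear coefficient gives
$\delta(ab)=\delta(a)b+a\delta(b)$. As $\delta(1)=0$, this holds for all
$a,b\in T$.

Since $\pi$ commutes with conjugation, it follows that
\begin{equation}\label{cocycle}
c_\Gamma(gh)=c_\Gamma(g)+g\,c_\Gamma(h)\,g^{-1}\qquad(g,h\in P).
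\end{equation}
Every element of the finite group $P$ is a product of the $x_i$, so
$c_\Gamma(P)\subseteq I^p$. As $I^{p+1}=0$, the ideal $I^p$ is central.
Thus \eqref{cocycle} says that $c_\Gamma$ is a homomorphism from $P$ to the
additive group $I^p$. It therefore vanishes on $P^p[P,P]$, which equals
$P\cap(1+I^2)$ by \eqref{frat} applied to $F$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $\theta$ preserves radicals, so it induces an isomorphism
$I_G/I_G^2\to I_H/I_H^2$. Let $g_1,\dots,g_d$ be a minimal generating set
of $G$. By \eqref{frat} and Burnside's basis theorem, the $g_i-1$ form a
basis of $I_G/I_G^2$, and there are generators $h_1,\dots,h_d$ of $H$ with
$h_i\equiv\theta(g_i)\pmod{I_H^2}$. Consider the surjections
\[
\alpha\colon T\to KG/I_G^{n+1},\quad x_i\mapsto g_i,\qquad\qquad
\beta\colon T\to KH/I_H^{n+1},\quad x_i\mapsto h_i .
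\]
Their kernels $J$ and $J'$ are the images in $T$ of the kernels of
$KF\to KG$ and $KF\to KH$, so they are group ideals. Moreover
$J\subseteq I^2$, since the $g_i-1$ are independent modulo $I_G^2$.

Choose $u_i\in x_i+I^2$ with $\beta(u_i)=\theta(g_i)$, and let $\Gamma$ be
the unipotent automorphism $x_i\mapsto u_i$. Then
$\beta\Gamma=\theta\alpha$, so $\Gamma J=J'$.

Take $\Lambda$ as in Lemma~\ref{normal}. By Lemma~\ref{vanish},
$c_{\Lambda\Gamma}$ vanishes on $P\cap(1+J)$. The ideal
$\Lambda\Gamma J=\Lambda J'$ is a group ideal, because $\Lambda P=P$. So
Lemma~\ref{rigid}, applied to $\Lambda\Gamma$, gives $\Lambda J'=J$.

Thus $\alpha$ and $\beta\Lambda^{-1}$ have the same kernel. Hence
$\alpha(g)\mapsto\beta\Lambda^{-1}(g)$, for $g\in P$, is a well-defined
group isomorphism $\varphi$ from $\alpha(P)=G/D_{n+1}(G)$ onto
$\beta(P)=H/D_{n+1}(H)$. Finally, as $\Lambda$ and $\Gamma$ are unipotent,
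\[
\varphi\alpha(g)=\beta\Lambda^{-1}(g)\equiv\beta\Gamma(g)=\theta\alpha(g)
\pmod{I_H^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}, and hence of Theorem~T]
We may assume $G\ne1$. Take $n=\nu\le p$, so that $D_{n+1}(G)=1$. The first
assertion of (i) is then contained in Theorem~\ref{main}. An isomorphism
$KG\cong KH$ preserves the powers of the radical, so it yields
$H/D_{n+1}(H)\cong G$. It also forces $|H|=|G|$, whence $H\cong G$.

For (ii), an automorphism $\sigma$ of $KG$ induces an automorphism $\theta$
of $KG/I_G^{n+1}$. Theorem~\ref{main} with $H=G$ gives an automorphism
$\varphi$ of $G$ that acts on $I_G/I_G^2$ as $\sigma$ does. Then
$\sigma=\varphi\circ(\varphi^{-1}\sigma)$ is the required factorization.
\end{proof}

\section{A complement: deeper relations}\label{deep}

\begin{theorem}\label{deepthm}
Let $m\ge2$, and let $G=F/R$ be a finite $p$-group, where $F$ is free of
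finite rank and $R\le D_m(F)$. Then the conclusion of Theorem~\ref{main}
holds for this $G$, every finite $p$-group $H$, and all
$1\le n\le m+p-2$. If also $D_{m+p-1}(G)=1$, then conclusions \textup{(i)}
and \textup{(ii)} of Theorem~T hold for $G$.
\end{theorem}

By Jennings' description of the dimension subgroups \cite{Jen}, $D_k(G)$ is
the image of $D_k(F)$. So the last assertion covers all $F/R$ with
$D_{m+p-1}(F)\le R\le D_m(F)$, whereas R\"ohl's theorem assumes
$D_{m+1}(F)\le R\le D_m(F)$.

\begin{proof}
In the proof of Theorem~\ref{main}, take for the $g_i$ the images of the
free generators of $F$. They form a minimal generating set because
$R\le D_2(F)=F^p[F,F]$. Now $J\subseteq I^m$. So both proofs of the
preceding section apply unchanged, once Lemma~\ref{vanish} is replaced by
the following statement: \emph{if $n\le m+p-2$ and $c_\Gamma(x_i)\in I^p$
for all $i$, then $c_\Gamma$ vanishes on $P\cap(1+I^m)$.}

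The assignment $x_i\mapsto x_i+\varepsilon\delta(x_i)$ defines an algebra
homomorphism $T\to T[\varepsilon]/(\varepsilon^2)$. Hence there is a
derivation $\partial$ of $T$ with $\partial(x_i)=\delta(x_i)$. Let
$a=a_1\cdots a_k$ be a product of $k\ge m$ factors of the form $x_i-1$. The
polynomial $\Gamma_t(a)-\Gamma_t(a_1)\cdots\Gamma_t(a_k)$ vanishes on $K$,
and has degree less than $p$ because $I^{k+p}=0$. So it is zero, and its
linear coefficient gives $\delta(a)=\partial(a)$. Thus $\delta=\partial$ on
$K+I^m$.

The map $c(g)=\pi(\partial(g)g^{-1})$ satisfies the identity
\eqref{cocycle} and agrees with $c_\Gamma$ on the $x_i$, so it takes values
in $I^p$. Regard it as a map on $F$ and extend it linearly to $KF$. For
$g\in F$ and $a\in I_F$, that identity gives
\[
c\bigl((g-1)a\bigr)=g\,c(a)\,g^{-1}-c(a).
\]
By induction, $c(I_F^j)\subseteq I^{p+j-1}$, and so $c(I_F^m)=0$. Every
$r\in P\cap(1+I^m)$ is the image of some $f\in D_m(F)$. Therefore
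$c_\Gamma(r)=c(f)=c(f-1)=0$.
\end{proof}

\end{document}
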